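\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}

\title[Bernstein--Szeg\H{o} measures in the plane: a short proof]{A short proof of the Bernstein--Szeg\H{o} theorem in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geronimo and Iliev proved that the orthogonal polynomials of a Bernstein--Szeg\H{o} measure on $\R^2$ eventually satisfy Chebyshev recurrence relations in each variable, and they characterized these measures by finitely many moments. We give short proofs of these theorems in full generality. The recurrence relations come from an isometry which shifts the system dual to the Chebyshev polynomials. The characterization comes from an exact identity for a matrix Tur\'an determinant. The proofs use neither matrix Fej\'er--Riesz factorization nor the residue analysis of matrix Jost functions.
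\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{se1}

\subsection{Bernstein--Szeg\H{o} measures on the line}
The orthonormal polynomials of the measure
\[
d\nu(x)=\frac{2}{\pi}\sqrt{1-x^2}\,\chi_{(-1,1)}(x)\,dx
\]
are the Chebyshev polynomials $U_k$, which satisfy
\begin{equation}\label{cheb}
2xU_k=U_{k+1}+U_{k-1}.
\end{equation}
Bernstein and Szeg\H{o} showed that if $\nu$ is divided by a positive polynomial of degree at most $2n$, then the new orthonormal polynomials still satisfy \eqref{cheb} for $k>n$. The classical proof \cite[\S2.6]{Szego} factors the denominator by the Fej\'er--Riesz lemma and writes the polynomials explicitly in terms of the factor. For the converse, which recovers the measure from such a recurrence, see \cite{DS,DN}.

\subsection{Bernstein--Szeg\H{o} measures in the plane}
In two variables we use the orthogonal polynomials of \cite{DGIM}. Let $\cL$ be a positive linear functional, and for each $\ell$ arrange a basis of $\R_\ell[y]$ in a column $\beta(y)$. The Gram--Schmidt process, applied to the entries of $\beta,x\beta,x^2\beta,\dots$ in this order, produces columns
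\[
P_{k,\ell}(x,y)=P_k^\ell(x)\beta(y),\qquad k=0,1,\dots,
\]
where $P^\ell_k$ is a square matrix polynomial of degree $k$. With $P_{-1,\ell}=0$, they satisfy
\[
xP_{k,\ell}=A_{k+1,\ell}P_{k+1,\ell}+B_{k,\ell}P_{k,\ell}+A_{k,\ell}^tP_{k-1,\ell}.
\]
The same construction with $x$ and $y$ exchanged gives coefficients $\tilde A_{k,\ell}$ and $\tilde B_{k,\ell}$ for multiplication by $y$. The planar analog of \eqref{cheb} is the pair of conditions
\begin{subequations}\label{free2}
\begin{align}
A_{k+1,\ell}&=\tfrac12 I, & B_{k,\ell}&=0 && (k\ge n,\ \ell\ge m),\label{free2a}\\
\tilde A_{k,\ell+1}&=\tfrac12 I, & \tilde B_{k,\ell}&=0 && (k\ge n,\ \ell\ge m).\label{free2b}
\end{align}
\end{subequations}

Put $x=\frac12(z+1/z)$ and $y=\frac12(w+1/w)$. The following theorem was obtained for $\omega=1-czw$ in \cite{GI1}, for products of such factors in \cite{DGIX}, and in general by Geronimo and Iliev \cite{GI}. Theorems~\ref{th1}--\ref{th3} below are their Theorems 1.1--1.3.

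\begin{Theorem}\label{th1}
Let $\omega\in\R_{n_0,m_0}[z,w]$ have no zeros in $\D^2$, let $q_1\in\R_{2n_1}[x]$ and $q_2\in\R_{2m_1}[y]$ be positive on $(-1,1)$, and put
\begin{equation}\label{Q2}
Q(x,y)=q_1(x)q_2(y)\,\omega(z,w)\omega(1/z,w)\omega(z,1/w)\omega(1/z,1/w).
\end{equation}
If the measure $d\nu(x)d\nu(y)/Q$ is finite, then the functional
\begin{equation}\label{L}
\cL(f)=\iint f(x,y)\,\frac{d\nu(x)\,d\nu(y)}{Q(x,y)}
\end{equation}
satisfies \eqref{free2} with $n=n_0+n_1$ and $m=m_0+m_1$.
\end{Theorem}

The other two theorems concern the more general denominators
\begin{equation}\label{Q1}
Q(x,y)=q_1(x)p(x,w)p(x,1/w),\qquad q_1\in\R_{2n_1}[x],\quad p\in\R_{n-n_1,2m}[x,w],
\end{equation}
where $n_1\le n$. They compare two polynomials in three variables. The first is built from $\cL$:
\begin{align*}
\cF_{n,\ell}(x,y,y_1)={}&P_{n,\ell}(x,y)^tP_{n,\ell}(x,y_1)-4xP_{n,\ell}(x,y)^tA_{n,\ell}^tP_{n-1,\ell}(x,y_1)\\
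&+4P_{n-1,\ell}(x,y)^tA_{n,\ell}A_{n,\ell}^tP_{n-1,\ell}(x,y_1).
\end{align*}
The second is built from $q_1$ and $p$:
\begin{gather*}
\cK_\ell(x,y,y_1)=q_1(x)\,\frac{p_{\ell+1}(y;x)p_\ell(y_1;x)-p_\ell(y;x)p_{\ell+1}(y_1;x)}{2(y-y_1)},\\
p_k(y;x)=\frac{w^{k+1}p(x,1/w)-w^{-k-1}p(x,w)}{w-1/w}.
\end{gather*}
Expanding the numerator and using $2(y-y_1)=(w-w_1)(1-1/(ww_1))$ turns $\cK_m$ into the four-term expression in \cite[(1.19)]{GI}.

\begin{Theorem}\label{th2}
Let $Q$ be as in \eqref{Q1}, and assume that
\begin{enumerate}[\rm(i)]
\item for almost every $x\in(-1,1)$, $q_1(x)>0$ and $p(x,\cdot)$ has no zeros in $\D$;
\item the measure $d\nu(x)d\nu(y)/Q$ is finite.
\end{enumerate}
Then the functional \eqref{L} satisfies \eqref{free2a}, and $\cF_{n,\ell}=\cK_\ell$ for all $\ell\ge m$.
\end{Theorem}

\begin{Theorem}\label{th3}
Let $\cL$ be a positive functional on $\R_{2n,2m}[x,y]$ such that $\cF_{n,m}=\cK_m$ for some $q_1$ and $p$ as in \eqref{Q1}. Assume that
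\begin{enumerate}[\rm(a)]
\item $p(x,w)\ne0$ for $(x,w)\in(-1,1)^2$;
\item $P^m_n(x)-2zA_{n,m}^tP^m_{n-1}(x)$ is invertible for real $z$ with $0<|z|<1$.
\end{enumerate}
Then {\rm(i)} holds for every $x\in(-1,1)$, {\rm(ii)} holds, and $\cL$ is given by \eqref{L} on $\R_{2n,2m}[x,y]$.
\end{Theorem}

In \cite{GI}, hypothesis (i) is imposed for every $x$. The matrix in (b) is multiplied there by $z^n$, which makes it automatically invertible at $z=0$.

We keep the first step of \cite{GI}: integration in $y$ leaves a matrix weight in $x$ whose inverse $W$ is a polynomial. In \cite{GI} this weight is then treated by scattering theory, building on \cite{Ger,Kozhan}. That argument factors $W$ by the matrix Fej\'er--Riesz theorem, uses a lemma of Newton and Jost to prove that the zeros of the Jost function in the closed disk are simple, and matches residues with canonical weights. It also uses Lander's description of the inverses of Hankel matrices and a study of the zeros of $p$ and $\omega$ on the boundary. We replace all of this by two observations.
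\begin{enumerate}[(I)]
\item The rows of $U_jW$, $j\ge k$, span the orthogonal complement of the polynomials of degree less than $k$. For indices $i,j\ge n$, the inner product of $U_iW$ and $U_jW$ depends only on $i-j$. So $U_jW\mapsto U_{j+1}W$ is an isometry, and it shifts the orthonormal polynomials.
\item If the recurrence of a matrix measure $\mu$ is eventually \eqref{cheb}, then its Tur\'an determinant $F$ satisfies $F\,d\mu=I\,d\nu$.
\end{enumerate}
Beyond basic analysis, we need only the Christoffel--Darboux formula, the scalar Fej\'er--Riesz lemma, Hurwitz's theorem, and the spectral theorem for a bounded self-adjoint operator.

Both observations have precedents. On the torus, Geronimo, Iliev and Knese \cite[\S\S3--4]{GIK} identified an orthogonal complement by means of a dual system, as in (I). There the shift is simply multiplication by $z$. The isometry in (I) is akin to the one in the Lowdenslager--Rosenblum proof of the operator Fej\'er--Riesz theorem, see \cite[\S2]{DR}. Division of a weight by a polynomial is related to factorizations of banded matrices in \cite{GOS}. The recovery of a measure from Tur\'an determinants goes back to Nevai \cite{Nevai}, see also \cite{DN} and, for block Jacobi matrices, \cite{Sw}. The matrix theorems that we derive from (I) and (II) are essentially \cite[Theorem~3.6]{GI}. Our contribution lies in the proofs.

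Section~\ref{se2} contains two lemmas in one variable, and Section~\ref{se3} develops (I) and (II). Theorems~\ref{th1}--\ref{th3} are proved in Subsection~\ref{ss41}. In Subsection~\ref{ss42} we add a short proof of the converse of Theorem~\ref{th1}. We do not treat the explicit bases constructed in \cite[\S6]{GI}.

\subsection{Notations}
We adopt the following conventions.
\begin{itemize}
\item $\D$ is the open unit disk and $\T$ is the unit circle.
\item $\R_k[x]$ and $\R_{k,\ell}[x,y]$ consist of the real polynomials whose degrees are bounded by the subscripts. A functional is positive if it is positive on nonzero squares.
\item The pairs $(x,z)$, $(y,w)$, $(y_1,w_1)$ are always related by $x=\frac12(z+1/z)$, and so on.
\item $U_k(x)=(z^{k+1}-z^{-k-1})/(z-1/z)$ for all integers $k$, so that $U_{-1}=0$ and $U_{-k}=-U_{k-2}$.
\end{itemize}

\section{One-dimensional weights and reproducing kernels}\label{se2}

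Fix a nonzero polynomial $p(w)=\sum_{j=0}^{2m}c_jw^j$ with real coefficients, and put $h(w)=(1-w^2)/p(w)$. Define
\begin{equation}\label{pk}
p_k(y)=\frac{w^{k+1}p(1/w)-w^{-k-1}p(w)}{w-1/w}=\frac{w^{k}}{h(1/w)}+\frac{w^{-k}}{h(w)}=\sum_{j=0}^{2m}c_jU_{k-j}(y).
\end{equation}
The last form shows that $p_k(y)=2^kp(0)y^k+(\text{lower terms})$ for $k\ge m$. Hence for $\ell\ge m$ and a basis $\beta$ of $\R_\ell[y]$ we can write
\[
K_\ell(y,y_1):=\frac{p_{\ell+1}(y)p_\ell(y_1)-p_\ell(y)p_{\ell+1}(y_1)}{2(y-y_1)}=\beta(y)^tC_\ell(p)\beta(y_1).
\]
The matrix $C_\ell(p)$ is symmetric, and its entries are quadratic forms in $c_0,\dots,c_{2m}$. With $w=e^{i\varphi}$, $0<\varphi<\pi$, let
\begin{equation}\label{sigma}
d\sigma_p(y)=\frac{d\nu(y)}{p(w)p(1/w)}=h(w)h(1/w)\,\frac{d\varphi}{2\pi}.
\end{equation}
This measure is finite if and only if the rational function $h$ has no poles on $\T$.

The first lemma is Szeg\H{o}'s computation \cite[\S2.6]{Szego}, used in the same way in \cite[\S2]{GI}.

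\begin{Lemma}\label{le1}
If $p$ has no zeros in $\D$ and $\sigma_p$ is finite, then $C_\ell(p)$ is the inverse of $\int\beta\beta^t\,d\sigma_p$ for every $\ell\ge m$.
\end{Lemma}

\begin{proof}
The function $h$ is holomorphic on the closed disk. By \eqref{pk}, \eqref{sigma} and the mean value property, for $0\le s\le k$ we have
\[
\int y^sp_k\,d\sigma_p=\int_{-\pi}^{\pi}y^sw^kh(w)\,\frac{d\varphi}{2\pi}=\frac{\delta_{sk}}{2^kp(0)},
\]
since $y^sw^k$ is a polynomial in $w$ with constant term $2^{-k}\delta_{sk}$. So $p_k$ is an orthonormal polynomial of degree $k$ when $k\ge m$. The leading coefficients of $p_\ell$ and $p_{\ell+1}$ have ratio $\frac12$. Thus the Christoffel--Darboux formula \cite[(3.2.3)]{Szego} says that $K_\ell(y,y_1)=(T\beta(y))^tT\beta(y_1)$, where $T\beta$ is the column of orthonormal polynomials of degrees $0,\dots,\ell$. Therefore $C_\ell(p)=T^tT$, while $T\left(\int\beta\beta^t\,d\sigma_p\right)T^t=I$.
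\end{proof}

The second lemma is an instance of Hermite's method for locating zeros \cite{KN}.

\begin{Lemma}\label{le2}
Suppose that $p$ has no zeros in $(-1,1)$ and that $c\,C_m(p)$ is positive definite for some $c\in\R$. Then $c>0$, $p$ has no zeros in $\D$, and $\sigma_p$ is finite.
\end{Lemma}

\begin{proof}
The coefficient of $y^my_1^m$ in $K_m$ is $4^mp(0)^2>0$. It is a value of the quadratic form of $C_m(p)$, so $c>0$. Consequently $K_m(y,\bar y)>0$ for all complex $y$.

From \eqref{pk} we get $p_{m+1}(y)-wp_m(y)=w^{-m-1}p(w)$. A nonreal zero $w\in\D$ of $p$ would therefore give
\[
K_m(y,\bar y)=|p_m(y)|^2\,\frac{w-\bar w}{2(y-\bar y)}=\frac{|p_m(y)|^2}{1-|w|^{-2}}\le0 .
\]
If $h$ had a pole at $w\in\T$, it would also have one at $\bar w=1/w$. Then \eqref{pk} would give $p_m(y)=p_{m+1}(y)=0$, and so $K_m(y,\cdot)=0$. Both cases are impossible.
\end{proof}

\section{Matrix weights with polynomial inverse}\label{se3}

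Let $\Lambda$ be a linear map from $\R[x]$, or from $\R_{2n}[x]$, to the real symmetric $d\times d$ matrices. For polynomials $f=\sum f_ix^i$ and $g=\sum g_jx^j$ whose coefficients are rows of length $d$ or $d\times d$ matrices, put
\[
\langle f,g\rangle=\sum_{i,j}f_i\Lambda(x^{i+j})g_j^t .
\]
Let $\Pi_k$ be the space of row polynomials of degree at most $k$, with $\Pi_{-1}=\{0\}$. We call $\Lambda$ positive if $\langle\,,\rangle$ is an inner product on every $\Pi_k$, or on $\Pi_n$ in the truncated case.

For positive $\Lambda$, the Gram--Schmidt process gives matrix polynomials $P_k=\kappa_kx^k+\cdots$ whose rows form an orthonormal basis of $\Pi_k\ominus\Pi_{k-1}$. Each $\kappa_k$ is lower triangular with positive diagonal. With $P_{-1}=0$, and for $k<n$ in the truncated case,
\begin{equation}\label{rec}
xP_k=A_{k+1}P_{k+1}+B_kP_k+A_k^tP_{k-1}.
\end{equation}
Here $B_k=\langle xP_k,P_k\rangle$ is symmetric, and $A_{k+1}=\langle xP_k,P_{k+1}\rangle=\kappa_k\kappa_{k+1}^{-1}$ is lower triangular with positive diagonal. We study the condition
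\begin{equation}\label{free}
A_{k+1}=\tfrac12I,\qquad B_k=0\qquad(k\ge n).
\end{equation}
Put
\[
R=2A_n^tP_{n-1},\qquad F=P_n^tP_n-2xP_n^tR+R^tR .
\]
Under \eqref{free}, the sequence $R,P_n,P_{n+1},\dots$ satisfies the recurrence \eqref{cheb}.

The matrix $P_n^tR$ is symmetric, and hence so is $F$. Indeed, if $T_k=P_k^tA_k^tP_{k-1}$, then multiplying \eqref{rec} on the left by $P_k^t$ shows that $T_{k+1}^t+T_k$ is symmetric. Since $T_0=0$, every $T_k$ is symmetric.

\begin{Lemma}\label{le3}
Let $\Lambda(f)=\int f\,d\mu$ be positive on $\R[x]$, where $\mu$ is a compactly supported matrix measure. If \eqref{free} holds, then $F\,d\mu=I\,d\nu$.
\end{Lemma}

\begin{proof}
Put $G_{-1}=P_n^tR-R^tP_n$ and $G_j=P_n^tP_{n+j}-R^tP_{n+j+1}$ for $j\ge0$. This sequence satisfies \eqref{cheb}. By the symmetry of $P_n^tR$ we have $G_{-1}=0$ and $G_0=F$. Hence $G_j=U_jF$.

Orthonormality gives $\int x^sP_k\,d\mu=0$ for $s<k$, and $\int x^nP_n\,d\mu=(\kappa_n^t)^{-1}$. Since $P_n^t=\kappa_n^tx^n+\cdots$ and $\deg R<n$, it follows that
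\[
\int U_jF\,d\mu=\int P_n^tP_{n+j}\,d\mu-\int R^tP_{n+j+1}\,d\mu=\delta_{j0}I=\int U_j\,I\,d\nu
\]
for all $j\ge0$. Compactly supported signed measures with the same moments coincide.
\end{proof}

\begin{Theorem}\label{thA}
Let $W$ be a real symmetric matrix polynomial of degree at most $2n$. Suppose that $W$ is positive definite a.e.\ on $(-1,1)$ and that $W^{-1}$ is $\nu$-integrable. Then $\Lambda(f)=\int fW^{-1}d\nu$ satisfies \eqref{free}, and $F=W$.
\end{Theorem}

\begin{proof}
Let $\cH$ be the Hilbert space of row functions with inner product $\langle f,g\rangle=\int fW^{-1}g^t\,d\nu$. It contains the row polynomials, and its elements lie in $L^2(\nu)$ because $W$ is bounded on $[-1,1]$. Put $E_j=U_jW$, and let $\cH_k$ be the closed span of the rows of $E_k,E_{k+1},\dots$. For $f\in\cH$,
\[
\langle f,E_j\rangle=\int fU_j\,d\nu
\]
is the $j$th Chebyshev coefficient of $f$. The $U_j$, $j\ge0$, form an orthonormal basis of $L^2(\nu)$, so $f\perp\cH_k$ if and only if $f\in\Pi_{k-1}$. Thus $\cH_k=\Pi_{k-1}^\perp$, and the rows of $P_k$ form an orthonormal basis of $\cH_k\ominus\cH_{k+1}$.

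Let $\widehat W_s=\frac1\pi\int_0^\pi W(\cos\theta)\cos s\theta\,d\theta$, which vanishes for $s>2n$. For $i\ge n-1$ and $j\ge n$ we have $i+j+2>2n$, and therefore
\begin{equation}\label{toep}
\langle E_i,E_j\rangle=\int U_iU_jW\,d\nu=\widehat W_{i-j}-\widehat W_{i+j+2}=\widehat W_{i-j}.
\end{equation}
Hence the rule $SE_j=E_{j+1}$, $j\ge n$, applied row by row, defines a linear isometry $S$ of $\cH_n$. For $k\ge n$ it maps $\cH_k$ onto $\cH_{k+1}$, and so it maps $\cH_k\ominus\cH_{k+1}$ onto $\cH_{k+1}\ominus\cH_{k+2}$. This means that $SP_k=O_kP_{k+1}$ for an orthogonal matrix $O_k$.

Since $2xE_i=E_{i+1}+E_{i-1}$, equation \eqref{toep} also shows that
\[
\langle 2xf,g\rangle=\langle Sf,g\rangle+\langle f,Sg\rangle
\]
for $f=E_i$, $g=E_j$ with $i,j\ge n$: both sides equal $\widehat W_{i-j+1}+\widehat W_{i-j-1}$. By linearity and continuity this holds for all $f,g\in\cH_n$. Taking $f=P_k$ and $g=P_k$ or $g=P_{k+1}$, we obtain
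\[
2B_k=0,\qquad 2A_{k+1}=O_k\qquad(k\ge n).
\]
An orthogonal lower triangular matrix with positive diagonal is the identity, so \eqref{free} holds. Lemma~\ref{le3} now gives $FW^{-1}=I$ a.e.\ on $(-1,1)$, and thus $F=W$.
\end{proof}

\begin{Theorem}\label{thB}
Let $\Lambda$ be positive on $\R_{2n}[x]$, and suppose that $P_n(x)-zR(x)$ is invertible for real $z$ with $0<|z|<1$. Then $F$ is positive definite on $(-1,1)$, $F^{-1}$ is $\nu$-integrable, and $\Lambda(f)=\int fF^{-1}d\nu$ for $f\in\R_{2n}[x]$.
\end{Theorem}

\begin{proof}
Let $x\in\R$ and let $v\ne0$ be a real column. The vectors $P_n(x)v$ and $R(x)v$ cannot both vanish, because running \eqref{rec} backwards would then give $P_0v=0$. For $|x|<1$ it follows that
\[
v^tF(x)v\ge(1-|x|)\left(|P_n(x)v|^2+|R(x)v|^2\right)>0 .
\]

Next we apply Favard's construction, cf.\ \cite{DPS}. Define $P_k$ for $k>n$ by \eqref{rec} and \eqref{free}, and extend the inner product from $\Pi_n$ by declaring the rows of all the $P_k$ orthonormal. By \eqref{rec}, multiplication by $x$ is then symmetric and bounded. The spectral theorem provides a compactly supported positive semidefinite matrix measure $\mu$ with $\langle f,g\rangle=\int f\,d\mu\,g^t$. In particular, $\mu$ represents $\Lambda$ on $\R_{2n}[x]$. By Lemma~\ref{le3}, $d\mu=F^{-1}d\nu$ outside the finite set where $\det F=0$. It remains to show that $\mu$ has no atoms.

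Suppose that $v=\mu(\{x_0\})u^t\ne0$ for some $x_0\in\R$ and some row $u$. Bessel's inequality for the function $u\chi_{\{x_0\}}$ shows that $P_k(x_0)v\to0$. So the vectors
\[
a_{-1}=R(x_0)v,\qquad a_j=P_{n+j}(x_0)v\quad(j\ge0)
\]
form a nonzero solution of $a_{j+1}+a_{j-1}=2x_0a_j$ which tends to zero. Write $x_0=\frac12(z+1/z)$ with $0<|z|\le1$. The differences $a_j-za_{j-1}$ tend to zero and are multiplied by $1/z$ at each step, so they all vanish. Thus $a_j=z^{j+1}a_{-1}$, which forces $|z|<1$. Then $z$ is real, because $x_0$ is real. The equation $a_0=za_{-1}$ now reads $(P_n(x_0)-zR(x_0))v=0$, contrary to the hypothesis.
\end{proof}

\begin{Remark}
The hypothesis of Theorem~\ref{thB} holds for every weight in Theorem~\ref{thA}, so condition (b) in Theorem~\ref{th3} is necessary. Indeed, suppose that $P_n(x)v=zR(x)v$ with $v\neq0$, $z$ real and $0<|z|<1$. Then $P_{n+j}(x)v=z^jP_n(x)v$, so $(P_k(x)v)_{k\ge0}$ is a square summable eigenvector of the block Jacobi matrix in \eqref{rec}, with eigenvalue $x\notin[-1,1]$. But this matrix has norm at most $1$, since the weight lives on $[-1,1]$.
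\end{Remark}

\section{Bernstein--Szeg\H{o} measures in two variables}\label{se4}

Given a positive functional $\cL$ and a basis $\beta$ of $\R_\ell[y]$ with $\ell\ge m$, put
\[
\Lambda(f)=\cL\big(f(x)\beta(y)\beta(y)^t\big).
\]
Sending a row polynomial $f(x)$ to $f(x)\beta(y)$ maps $\Pi_k$ isometrically onto $\R_{k,\ell}[x,y]$. So the matrices $P_k,A_k,B_k$ of Section~\ref{se3} are $P_k^\ell,A_{k,\ell},B_{k,\ell}$. For $q_1$ and $p$ as in \eqref{Q1}, let
\[
W(x)=q_1(x)\,C_\ell\big(p(x,\cdot)\big).
\]
Since $C_\ell(p)$ is quadratic in the coefficients of $p$, this is a symmetric matrix polynomial of degree at most $2n_1+2(n-n_1)=2n$. By definition,
\begin{equation}\label{FK}
\cF_{n,\ell}=\beta(y)^tF(x)\beta(y_1),\qquad \cK_\ell=\beta(y)^tW(x)\beta(y_1).
\end{equation}

\subsection{Recurrence coefficients and the one-sided characterization}\label{ss41}

\begin{proof}[Proof of Theorem~\ref{th2}]
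Fix $\ell\ge m$. By (i), (ii) and Tonelli's theorem, Lemma~\ref{le1} applies to $p(x,\cdot)$ for almost every $x\in(-1,1)$. For such $x$, the matrix $W(x)$ is positive definite and
\begin{equation}\label{fiber}
W(x)^{-1}=\int\beta(y)\beta(y)^t\,\frac{d\nu(y)}{Q(x,y)} .
\end{equation}
By Fubini's theorem, $W^{-1}$ is $\nu$-integrable and $\Lambda(f)=\int fW^{-1}d\nu$. Theorem~\ref{thA} gives \eqref{free2a} and $F=W$. By \eqref{FK}, the last equation is $\cF_{n,\ell}=\cK_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
By the scalar Fej\'er--Riesz lemma \cite[\S1.2]{Szego}, $q_2(y)=r(w)r(1/w)$ for some $r\in\R_{2m_1}[w]$ without zeros in $\D$. Then \eqref{Q1} holds with
\[
p(x,w)=r(w)\omega(z,w)\omega(1/z,w)\in\R_{n_0,2m}[x,w].
\]
For $z\in\T$, the polynomial $\omega(z,\cdot)$ is the limit of $\omega(tz,\cdot)$ as $t\uparrow1$. By Hurwitz's theorem it either has no zeros in $\D$ or vanishes identically, and the latter can happen for only finitely many $z$. So Theorem~\ref{th2} applies and gives \eqref{free2a}. Exchanging $x$ and $y$ gives \eqref{free2b}.
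\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Take $\ell=m$, so that $F=W$ by \eqref{FK}. By (b) and Theorem~\ref{thB}, $W$ is positive definite on $(-1,1)$ and $\Lambda(f)=\int fW^{-1}d\nu$ for $f\in\R_{2n}[x]$. For each $x\in(-1,1)$, condition (a) allows us to apply Lemma~\ref{le2} to $p(x,\cdot)$ with $c=q_1(x)$. This proves (i) at $x$, and Lemma~\ref{le1} then gives \eqref{fiber}. The entries of $\beta\beta^t$ span $\R_{2m}[y]$, so
\[
\cL\big(f(x)g(y)\big)=\int f(x)\left(\int\frac{g(y)\,d\nu(y)}{Q(x,y)}\right)d\nu(x),\qquad f\in\R_{2n}[x],\ g\in\R_{2m}[y].
\]
With $f=g=1$, Tonelli's theorem gives (ii). Fubini's theorem then gives \eqref{L}.
\end{proof}

\subsection{The two-sided characterization}\label{ss42}

We finish with the converse of Theorem~\ref{th1}, which is \cite[Theorem~4.12]{GI}. There $\omega$ is assembled from irreducible factors with the help of a stability criterion. We read it off from the Fourier series of $\log Q$, a device familiar from two-dimensional spectral factorization \cite{EW}. The first two steps of the proof are those of \cite[Lemmas 4.5 and 4.6]{GI}.

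\begin{Theorem}
Let $n=n_0+n_1$ and $m=m_0+m_1$. Suppose that $\cL$ satisfies the hypotheses of Theorem~\ref{th3} with $q_1\in\R_{2n_1}[x]$ and $p\in\R_{n_0,2m}[x,w]$. Suppose that it also satisfies them, after $x$ and $y$ are exchanged, with $q_2\in\R_{2m_1}[y]$ and $\hat p\in\R_{2n,m_0}[z,y]$. Then $q_1$ and $q_2$ are positive on $(-1,1)$, and there is $\omega\in\R_{n_0,m_0}[z,w]$ without zeros in $\D^2$ such that \eqref{L} holds on $\R_{2n,2m}[x,y]$ with $Q$ as in \eqref{Q2}.
\end{Theorem}

\begin{proof}
Theorem~\ref{th3} gives the positivity of $q_1$ and $q_2$. It also represents $\cL$ with each of the denominators $Q=q_1(x)p(x,w)p(x,1/w)$ and $\hat Q=q_2(y)\hat p(z,y)\hat p(1/z,y)$. Both belong to $\R_{2n,2m}[x,y]$, so
\[
\iint\frac{(Q-\hat Q)^2}{Q\hat Q}\,d\nu\,d\nu=\cL(Q-\hat Q)-\cL(Q-\hat Q)=0,
\]
and $Q=\hat Q$.

By Hurwitz's theorem, $p(\pm1,\cdot)$ either has no zeros in $\D$ or vanishes identically. In the second case $(1\mp x)^2$ would divide $Q$, contradicting (ii). Thus $p\ne0$ on $[-1,1]\times\D$. For fixed $w\in\D$, the roots of $p(\cdot,w)$ therefore have the form $\frac12(\zeta+1/\zeta)$ with $0<|\zeta|<1$, and
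\begin{equation}\label{WH}
p(x,w)=c(w)\,a(z,w)\,a(1/z,w),\qquad a(z,w)=\prod_\zeta(1-\zeta z),
\end{equation}
with at most $n_0$ factors. In the same way, for $z\in\D$ we have $\hat p(z,y)=\hat c(z)b(z,w)b(z,1/w)$, where $b(z,\cdot)$ has degree at most $m_0$, has no zeros in the closed disk, and equals $1$ at $0$.

The logarithm of a nonzero nonnegative trigonometric polynomial is integrable. Let $\gamma_{jk}$ be the Fourier coefficients of $\log Q$, viewed as a function of $(z,w)\in\T^2$. They are real and bounded, so
\[
g(z,w)=\sum_{j,k\ge1}\gamma_{jk}z^jw^k
\]
is holomorphic in $\D^2$. For fixed $x\in(-1,1)$, the polynomial $p(x,\cdot)$ has no zeros in $\D$. Hence the terms with positive powers of $w$ in the Fourier series of $\log Q(x,\cdot)$ add up to $\log\big(p(x,w)/p(x,0)\big)$, where the branch vanishes at $w=0$. Now fix $w\in\D$. This logarithm is a continuous function of $z\in\T$, and by Fubini's theorem its $j$th Fourier coefficient is $\sum_{k\ge1}\gamma_{jk}w^k$. By \eqref{WH}, its terms with positive powers of $z$ add up to $\log\big(a(z,w)/a(z,0)\big)$. Thus $a(z,w)=a(z,0)e^{g(z,w)}$ in $\D^2$, and likewise $b(z,w)=b(0,w)e^{g(z,w)}$.

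The function
\[
\omega_0(z,w)=a(z,0)\,b(0,w)\,e^{g(z,w)}=a(z,w)\,b(0,w)=a(z,0)\,b(z,w)
\]
is holomorphic and nonzero in $\D^2$, and it has real Taylor coefficients. The last two expressions bound its degrees in $z$ and in $w$, so $\omega_0\in\R_{n_0,m_0}[z,w]$. By \eqref{WH}, the rational function $p(x,w)/(\omega_0(z,w)\omega_0(1/z,w))$ does not depend on $z$. Hence neither does
\[
\lambda=\frac{Q(x,y)}{q_1(x)q_2(y)\,\omega_0(z,w)\omega_0(1/z,w)\omega_0(z,1/w)\omega_0(1/z,1/w)} .
\]
By symmetry, $\lambda$ does not depend on $w$ either. It is positive a.e.\ on $\T^2$, so it is a positive constant, and $\omega=\lambda^{1/4}\omega_0$ has the required properties.
\end{proof}

\end{document}
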